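\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\nai}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\SA}{\mathrm{SA}(H)}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\EG}{E_G^{\SA}}
\newcommand{\Etr}{E_{G_1}^{\SA}}
\newcommand{\Erel}{E_{\mathrm{u,rel.c}}^{\SA}}
\newcommand{\Esh}{E_{\mathrm{sh}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}
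\DeclareMathOperator{\arsinh}{arsinh}

\title{The Exact Borel Complexity of Unitary Equivalence Modulo Compacts of Unbounded Self-Adjoint Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Weyl--von Neumann Theorem, the essential spectrum classifies bounded self-adjoint operators up to unitary equivalence modulo compacts. Ando and Matsuzawa proved that for unbounded operators this relation is not classifiable by countable structures, and asked whether it is Borel. We characterize the relation for arbitrary self-adjoint operators by the essential spectrum and an asymptotic inequality between ranks of spectral projections. We then prove that it is Borel bireducible with $\R^{\N}/c_0$; in particular, it is Borel. On the operators with any prescribed essential spectrum, it either has one class or is again bireducible with $\R^{\N}/c_0$. We also show that relatively compact perturbations give an isomorphic relation, while trace class perturbations give a relation bireducible with $\R^{\N}/\ell^1$.
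\end{abstract}

\tableofcontents

\section{Introduction}
Let $H$ be a separable infinite-dimensional Hilbert space. For self-adjoint operators $A,B$, write $A\sim B$ if $uAu^*+K=B$ for some unitary $u$ and some compact self-adjoint $K$. The classical results on this relation are due to Weyl and von Neumann (see \cite{vN} and \cite[\S1]{AM1}).

\begin{theorem}[Weyl--von Neumann]\label{thm:WvN}
Let $A,B$ be self-adjoint operators on $H$.
\begin{itemize}
\item[\rm(1)] There is a diagonal operator $D$ with $A\sim D$.
\item[\rm(2)] If $A\sim B$, then $\ess(A)=\ess(B)$. The converse holds if $A$ and $B$ are bounded.
\end{itemize}
\end{theorem}

The converse in (2) fails for unbounded operators, and Ando and Matsuzawa \cite{AM1} measured this failure by means of descriptive set theory. The set $\SA$ of all self-adjoint operators is Polish in the strong resolvent topology, and $\sim$ is the orbit equivalence relation $\EG$ of a continuous action of $G=\mathbb{K}(H)_{\rm sa}\rtimes\mathcal{U}(H)$.

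\begin{theorem}[Ando--Matsuzawa]\label{thm:AM}
The map $A\mapsto\ess(A)$ from $\SA$ to the Effros Borel space of closed subsets of $\R$ is Borel, so $\EG$ is smooth on the bounded operators. On $\SA$ it has a dense $G_\delta$ class, but it is not classifiable by countable structures.
\end{theorem}

They later proved \cite{AM3} that the operators with essential spectrum $M$ form a single class exactly when $M$ has \emph{no large holes at infinity}, that is, when $M\neq\emptyset$ and $\dist(t,M)\to0$ as $|t|\to\infty$. These results do not decide when two general operators are equivalent, and they bound the complexity of $\EG$ only from below. Whether $\EG$ is Borel was asked in \cite[\S6]{AM1} and, as far as we know, has remained open.

In this paper we solve the classification problem and determine its complexity. Let $N_A(I)\in\{0,1,\dots,\infty\}$ be the rank of the spectral projection $E_A(I)$. Let $E_{c_0}$ and $E_{\ell^1}$ be the relations $x-y\in c_0$ and $x-y\in\ell^1$ on $\R^{\N}$. Our main theorem is as follows.

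\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[\rm(1)] Let $A,B\in\SA$. Then $A\sim B$ if and only if $\ess(A)=\ess(B)$ and for every $\e>0$ there is $R>0$ such that
\begin{equation}\label{eq:bal}
N_A([s,t])\le N_B([s-\e,t+\e]),\qquad N_B([s,t])\le N_A([s-\e,t+\e])
\end{equation}
whenever $s\le t$ and $|s|,|t|\ge R$.
\item[\rm(2)] $\EG$ is Borel bireducible with $E_{c_0}$. In particular, it is Borel.
\item[\rm(3)] For each closed set $M\subset\R$, the restriction of $\EG$ to $\{A;\ \ess(A)=M\}$ either has a single class or is Borel bireducible with $E_{c_0}$.
\end{itemize}
\end{theorem}

Part (1) is Theorem \ref{thm:crit}, and parts (2) and (3) follow from Theorems \ref{thm:upper} and \ref{thm:lower}. Since $E_{c_0}$ is not classifiable by countable structures \cite{HjBook}, part (2) contains the non-classification statement of Theorem \ref{thm:AM}. The substance of (2) is the upper bound. Condition (\ref{eq:bal}) involves arbitrarily long intervals, which reflects the fact that two lists of eigenvalues may have to be shifted against each other before they can be compared. We show that this shift can be recovered from bounded windows joining consecutive large spectral gaps. The notion of a large gap is not stable under perturbation, so we give each window a weight that is stable.

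The same circle of ideas answers two more questions from \cite[\S6]{AM1}. Let $\Erel$ and $\Etr$ be unitary equivalence modulo relatively compact perturbations and modulo trace class perturbations, respectively. Ando and Matsuzawa asked whether $\Erel$ is Borel or reducible to a Polish group action, and whether one of $\Etr$ and $\EG$ is reducible to the other.

\begin{theorem}\label{thm:more}
\leavevmode
\begin{itemize}
\item[\rm(1)] The homeomorphism $A\mapsto\arsinh(A)$ of $\SA$ carries $\Erel$ onto $\EG$. Hence $\Erel$ is Borel bireducible with $E_{c_0}$.
\item[\rm(2)] $\Etr$ is Borel bireducible with $E_{\ell^1}$. Hence neither of $\Etr$ and $\EG$ is Borel reducible to the other.
\end{itemize}
\end{theorem}

Several of our tools come from earlier work. Inequalities like (\ref{eq:bal}), with one tolerance for all intervals, appear in the K\"othe--Fillmore--Williams classification of operator ranges \cite{FW}. Together with the marriage theorem, they were used by Azoff and Davis \cite{AD} and by Davidson \cite{Dav} to study distances between unitary orbits; see \cite[\S7]{ElI} for a recent argument of this kind. Here the tolerance has to tend to zero along the eigenvalues. The use of Aharoni's embedding theorem to construct reductions to $E_{c_0}$ is due to Ding \cite{Ding}. Our lower bounds combine the diagonal embeddings of Smythe \cite{Smy} with the construction in \cite{AM3}. The criterion behind Theorem \ref{thm:more} (2) extends to unbounded operators a theorem of Carey and Pincus \cite{CP}. For the different relation of having the same domain, the exact complexity was found in \cite{AM2}.

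\section{Preliminaries}
\subsection{Operator Theory}
We use $\sim$ also for operators on different separable Hilbert spaces, and $\cong$ denotes unitary equivalence. Let $B$ be self-adjoint and $J$ a compact interval, possibly a single point. If $N_B(J)=\infty$, then $J$ meets $\ess(B)$. If the interior of $J$ meets $\ess(B)$, then $N_B(J)=\infty$. For a subspace $L\subset\dom(B)$,
\begin{equation}\label{eq:minmax}
\|(B-t)\xi\|\le r\|\xi\|\ \ (\xi\in L)\quad\Longrightarrow\quad\dim L\le N_B([t-r,t+r]),
\end{equation}
because $E_B([t-r,t+r])$ is then injective on $L$.

A \emph{family} $a=(a_n)_{n\in S}$ always consists of real numbers and has a countable, possibly finite or empty, index set. It is \emph{null} if for every $\e>0$ only finitely many $n$ satisfy $|a_n|>\e$. We write $a\oplus b$ for the disjoint union of two families, and $a|_I$ for the subfamily of the terms lying in $I$. The diagonal operator on $\ell^2(S)$ with entries $a_n$ is denoted by $D_a$. A point belongs to $\ess(D_a)$ exactly when each of its neighborhoods contains $a_n$ for infinitely many $n$.

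For bounded continuous $f$, the map $A\mapsto f(A)$ is continuous from $\SA$ to the strong operator topology \cite[Theorem VIII.20]{RS}. Take $f(x)=\min\{1,m\dist(x,\R\setminus(s,t))\}$ and let $m\to\infty$. We see that $\nai{\xi}{E_A((s,t))\eta}$ is a Borel function of $(A,s,t)$ for all $\xi,\eta\in H$. Summing over an orthonormal basis, we obtain:
\begin{equation}\label{eq:borel}
(A,s,t)\mapsto N_A((s,t))\ \text{ is Borel.}
\end{equation}

\subsection{Borel Equivalence Relations}
For equivalence relations $E,E'$ on standard Borel spaces, $E\le_BE'$ means that there is a Borel map $f$ with $xEy\Leftrightarrow f(x)E'f(y)$. They are \emph{Borel bireducible} if also $E'\le_BE$. A relation is \emph{smooth} if it is Borel reducible to equality on $\R$.

\begin{lemma}\label{lem:closure}
Let $E_*$ be $E_{c_0}$ or $E_{\ell^1}$.
\begin{itemize}
\item[\rm(1)] Every smooth relation is Borel reducible to $E_*$, and so is a finite intersection of relations Borel reducible to $E_*$.
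\item[\rm(2)] If the space of $E$ is partitioned into finitely many invariant Borel sets, on each of which $E\le_BE_*$, then $E\le_BE_*$.
\item[\rm(3)] $E_*$ is Borel reducible to its restriction to $[0,1]^{\N}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1) and (2), code a real invariant, or the number of a piece, by a constant sequence, and interleave sequences. For (3), send $x$ to the family $\min\{1,\max\{0,x_n-m\}\}$ indexed by $(n,m)\in\N\times\Z$.
\end{proof}

We shall use the following two theorems.

\begin{theorem}[Aharoni \cite{Aha}]\label{thm:Aha}
There is a constant $\Lambda$ such that every separable metric space $(X,d)$ admits a map $f\colon X\to c_0$ with $d(x,y)\le\|f(x)-f(y)\|\le\Lambda d(x,y)$ for all $x,y\in X$.
\end{theorem}

\begin{theorem}[Hjorth \cite{Hj}]\label{thm:Hj}
Neither of $E_{c_0}$ and $E_{\ell^1}$ is Borel reducible to the other.
\end{theorem}

\section{Weyl--von Neumann Theorem for Unbounded Operators}
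\subsection{Diagonal Operators and Permutations}
We begin by showing that, for diagonal operators, permutations of the basis can do the work of general unitaries.

\begin{definition}
For families $a=(a_n)_{n\in S}$ and $b=(b_m)_{m\in T}$, write $a\precsim b$ if there is an injection $f\colon S\to T$ such that $(a_n-b_{f(n)})_{n\in S}$ is null. Write $a\approx b$ if $f$ can be chosen bijective.
\end{definition}

Both relations are transitive and compatible with finite disjoint unions.

\begin{theorem}\label{thm:perm}
Let $a,b$ be infinite families. Then $D_a\sim D_b$ if and only if $a\approx b$.
\end{theorem}

The proof uses two combinatorial lemmas and one operator estimate.

\begin{lemma}\label{lem:CB}
{\rm(1)} If $a\precsim b$ and $b\precsim a$, then $a\approx b$.

{\rm(2)} If $c$ is a family in $\ess(D_b)$, then $b\oplus c\approx b$.
\end{lemma}
\begin{proof}
(1) Let $f,g$ be the two injections. The proof of the Cantor--Bernstein Theorem gives a bijection that agrees at each point with $f$ or with $g^{-1}$. Its family of differences is therefore null.

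(2) Index $c$ by a subset of $\N$. Choose inductively distinct indices $m(k,j)$, for $k$ an index of $c$ and $j\in\N$, such that $|b_{m(k,j)}-c_k|\le2^{-k-j}$. Send the index $k$ of $c$ to $m(k,1)$, send $m(k,j)$ to $m(k,j+1)$, and fix the remaining indices of $b$.
\end{proof}

\begin{lemma}\label{lem:Hall}
Let $a,b$ be families, and let $I_n\ni a_n$ be compact intervals whose lengths form a null family. Suppose that $\#\{n;\ I_n\subset J\}\le N_{D_b}(J)$ for every compact interval $J$. Then $a\precsim b$.
\end{lemma}
\begin{proof}
Put $T_n=\{m;\ b_m\in I_n\}$. For a finite set $F$ of indices, the hypothesis applied to each connected component of $\bigcup_{n\in F}I_n$ gives $\#\bigcup_{n\in F}T_n\ge\#F$. By M.~Hall's theorem \cite{Hall}, any collection of finite sets with this property has distinct representatives. Thus there is an injection $f$ on $S_0=\{n;\ T_n\text{ is finite}\}$ with $f(n)\in T_n$. For $n\notin S_0$, the interval $I_n$ contains a point $c_n\in\ess(D_b)$. Hence $a\precsim b\oplus(c_n)_{n\notin S_0}\approx b$ by Lemma \ref{lem:CB} (2).
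\end{proof}

The weights $w_n$ in the next lemma will be needed in \S\ref{sec:rel}.

\begin{lemma}\label{lem:pert}
Let $\{\xi_n\}$ be the standard basis of $\ell^2(\N)$, and let $a_n\in\R$ and $w_n>0$. Let $B$ be self-adjoint and $C$ compact, with $\xi_n\in\dom(B)$ and $B\xi_n=a_n\xi_n+w_nC\xi_n$ for all $n$. Then there are positive numbers $\e_n\to0$ such that the intervals $I_n=[a_n-\e_nw_n,a_n+\e_nw_n]$ satisfy
\[\#\{n;\ I_n\subset J\}\le N_B(J)\]
for every compact interval $J$.
\end{lemma}
\begin{proof}
Put $\kappa=4\|C\|+1$. Since $C$ is compact, we can split $\N$ into consecutive finite blocks $S_1,S_2,\dots$ whose coordinate projections satisfy $\|CP_j\|\le\kappa4^{-j}$. The Cauchy--Schwarz inequality gives $\|C\eta\|^2\le\kappa^2\sum_j4^{-j}\|P_j\eta\|^2$ for all $\eta$. For $n\in S_j$ put $d_n=\kappa2^{-j}w_n$ and $\e_n=3\kappa2^{-j}$. On the linear span of the $\xi_n$, the operator $K=B-D_a=CD_w$ is symmetric and satisfies $\|K\xi\|\le\|D_d\xi\|$.

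Let $J=[t-r,t+r]$, and let $F$ be a finite set of indices $n$ with $I_n\subset J$. On $L=\operatorname{span}\{\xi_n;\ n\in F\}$ consider the commuting operators $X=(D_a-t)|_L$ and $D=D_d|_L$. The choice of $F$ means that $|X|+3D\le r$. Hence
\[X^2\le r^2-3rD,\qquad D^2\le rD.\]
The compression $K_0$ of $K$ to $L$ is self-adjoint and $K_0^2\le D^2$. As the square root is operator monotone, $|K_0|\le D$. Therefore, for $\xi\in L$,
\[|\nai{X\xi}{K\xi}|=|\nai{X\xi}{K_0\xi}|\le\|D^{1/2}X\xi\|\,\|D^{1/2}\xi\|\le r\nai{\xi}{D\xi}.\]
It follows that
\begin{align*}
\|(B-t)\xi\|^2&=\|X\xi\|^2+2\operatorname{Re}\nai{X\xi}{K\xi}+\|K\xi\|^2\\
&\le r^2\|\xi\|^2+(-3r+2r+r)\nai{\xi}{D\xi}=r^2\|\xi\|^2.
\end{align*}
By (\ref{eq:minmax}), $\#F\le N_B(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perm}]
If $a\approx b$, then a permutation of the basis and a compact diagonal operator show that $D_a\sim D_b$. Conversely, let $D_a+C\cong D_b$ with $C$ compact and self-adjoint. Lemma \ref{lem:pert} with $w_n=1$ and Lemma \ref{lem:Hall} give $a\precsim b$. By symmetry $b\precsim a$, and Lemma \ref{lem:CB} (1) applies.
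\end{proof}

\subsection{The Counting Criterion}
\begin{definition}
Let $A,B$ be self-adjoint. An interval $[s,t]$ is \emph{$\e$-balanced} if (\ref{eq:bal}) holds. We say that $A,B$ satisfy $(C)$ if for every $\e>0$ there is $R>0$ such that all intervals $[s,t]$ with $|s|,|t|\ge R$ are $\e$-balanced. Conditions $(C_+)$ and $(C_-)$ are defined in the same way, using only the intervals contained in $[R,\infty)$ and in $(-\infty,-R]$, respectively.
\end{definition}

Each of the three conditions defines an equivalence relation. Passing to $-A,-B$ exchanges $(C_+)$ and $(C_-)$. Under $(C_+)$, $A$ is bounded above if and only if $B$ is. If $\ess(A)=\ess(B)\neq\emptyset$, then $(C)$ is equivalent to the conjunction of $(C_+)$ and $(C_-)$, because $N_A([-R,R])=N_B([-R,R])=\infty$ for large $R$.

\begin{theorem}\label{thm:crit}
Let $A,B\in\SA$. Then $A\sim B$ if and only if $\ess(A)=\ess(B)$ and $A,B$ satisfy $(C)$.
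\end{theorem}

\begin{example}
Let $a=(n)_{n\in\Z}$, and let $b$ be $a$ with one extra term $0$. Then $D_a,D_b$ have empty essential spectrum and satisfy $(C_+)$ and $(C_-)$. But no interval $[-n,n]$ is $\frac12$-balanced, so $D_a\not\sim D_b$. Thus the intervals containing the origin cannot be left out of $(C)$.
\end{example}

We first examine $(C)$ for diagonal operators.

\begin{lemma}\label{lem:easy}
If $a\approx b$, then $D_a,D_b$ satisfy $(C)$.
\end{lemma}
\begin{proof}
Reindex so that $(a_n-b_n)$ is null. Choose $R>\max\{|a_n|,|b_n|\}$ for the finitely many $n$ with $|a_n-b_n|>\e$. An interval $[s,t]$ with $|s|,|t|\ge R$ either contains $(-R,R)$ or is disjoint from it. So for every $n$, $a_n\in[s,t]$ implies $b_n\in[s-\e,t+\e]$, and the same holds with $a,b$ exchanged.
\end{proof}

\begin{definition}
Let $\mathcal{Z}\subset\R^{\Z}$ be the Borel set of nondecreasing sequences with $a_n\to\pm\infty$ as $n\to\pm\infty$. For $a,b\in\mathcal{Z}$ put $\nu_a(t)=\max\{n;\ a_n\le t\}$, and define
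\[a\,\Esh\,b\iff\exists k\in\Z\ \ \lim_{|n|\to\infty}(a_{n+k}-b_n)=0.\]
\end{definition}

\begin{lemma}\label{lem:mono}
\leavevmode
\begin{itemize}
\item[\rm(1)] If $a,b\in\mathcal{Z}$ and $D_a,D_b$ satisfy $(C_+)$, then there is $k\in\Z$ such that $a_{n+k}-b_n\to0$ as $n\to+\infty$.
\item[\rm(2)] If $a,b\in\mathcal{Z}$, then $D_a,D_b$ satisfy $(C)$ if and only if $a\,\Esh\,b$.
\item[\rm(3)] If $a,b\in\R^{\N}$ are nondecreasing and unbounded, then $D_a,D_b$ satisfy $(C)$ if and only if $a-b\in c_0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Given $\e>0$, take $R$ as in $(C_+)$ and any $s\ge R$. If $a_n\ge s$, then
\[n-\nu_a(s)\le N_{D_a}([s,a_n])\le N_{D_b}([s-\e,a_n+\e])\le\nu_b(a_n+\e)-\nu_b(s-2\e).\]
This and the symmetric inequality show that, for all large $n$,
\begin{equation}\label{eq:sandwich}
a_{n+k'}-\e\le b_n\le a_{n+k''}+\e,
\end{equation}
where $k'=\nu_a(s-2\e)-\nu_b(s)$ and $k''=\nu_a(s)-\nu_b(s-2\e)$.

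\emph{Case 1: $a_{n+1}-a_n\to0$ as $n\to+\infty$.} For every fixed $k$, (\ref{eq:sandwich}) gives $\limsup_{n\to+\infty}|a_{n+k}-b_n|\le\e$. As $\e$ is arbitrary, every $k$ has the required property.

\emph{Case 2: otherwise.} There are $\delta>0$ and $t_i\nearrow+\infty$ with $|t_i-a_n|>2\delta$ for all $i,n$. The one-point intervals $\{b_n\}$ are $\delta$-balanced for large $n$. So after discarding finitely many $i$ we also have $|t_i-b_n|>\delta$ for all $i,n$. Observe that if $[s,t]$ is $\delta$-balanced and both endpoints are at distance more than $\delta$ from all $a_n$ and $b_n$, then $N_{D_a}([s,t])=N_{D_b}([s,t])$, that is,
\begin{equation}\label{eq:index}
\nu_a(s)-\nu_b(s)=\nu_a(t)-\nu_b(t).
\end{equation}
Hence $\nu_a(t_i)-\nu_b(t_i)$ is eventually equal to a constant $k_+$. If $2\e\le\delta$ and $s=t_i$ with $i$ large, then $k'=k''=k_+$ in (\ref{eq:sandwich}). Thus $k_+$ has the required property.

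(2) The ``if'' part follows from Lemma \ref{lem:easy}. Assume $(C)$. By reflection, the proof of (1) also applies at $-\infty$. There either every $k$ works, or the eventual value $k_-$ of $\nu_a(s_i)-\nu_b(s_i)$ works, where $s_i\searrow-\infty$ and the $s_i$ stay a fixed distance away from all $a_n$ and $b_n$. If Case 1 occurs at one end, use the integer obtained at the other end. Otherwise, (\ref{eq:index}) applied to $[s_i,t_i]$, with $\delta$ small and $i$ large, gives $k_-=k_+$.

(3) Assume $(C)$, and given $\e$ take $R$ as in $(C)$ with $-R<a_1$. For large $n$ the interval $[-R,a_n]$ is $\e$-balanced, so $b_n\le a_n+\e$. By symmetry, $a-b\in c_0$. The converse follows from Lemma \ref{lem:easy}.
\end{proof}

Let $\mathcal{D}_+$ be the set of $A\in\SA$ such that $A$ is not bounded above but $\ess(A)$ is bounded above or empty. For $A\in\mathcal{D}_+$ put $\tau(A)=1+\max(\ess(A)\cup\{0\})$. Let $\lambda_1(A)\le\lambda_2(A)\le\cdots$ be the eigenvalues of $A$ in $(\tau(A),\infty)$, counted with multiplicity, and put $\lambda_n(A)=-\sqrt{|n|}$ for $n\le0$. Then $\lambda(A)\in\mathcal{Z}$.

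\begin{corollary}\label{cor:tail}
$A,B\in\mathcal{D}_+$ satisfy $(C_+)$ if and only if $\lambda(A)\,\Esh\,\lambda(B)$.
\end{corollary}
\begin{proof}
Condition $(C_+)$ for $A,B$ is the same as $(C_+)$ for $D_{\lambda(A)},D_{\lambda(B)}$. Moreover, $\lambda_{n+k}(A)-\lambda_n(B)\to0$ as $n\to-\infty$ for every $k$. Now use Lemma \ref{lem:mono} (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
($\Rightarrow$) We may assume that $B=A+K$ with $K$ compact. The essential spectra agree by Theorem \ref{thm:WvN}. If they are empty, then $A,B$ are diagonalizable, and $(C)$ follows from Theorem \ref{thm:perm} and Lemma \ref{lem:easy}. Otherwise it suffices to prove $(C_\pm)$. By compactness, $\|KE_A(\R\setminus(-R,R))\|\le\e$ for large $R$. If $J=[t-r,t+r]$ is disjoint from $(-R,R)$, then $\|(B-t)\xi\|\le(r+\e)\|\xi\|$ on the range of $E_A(J)$. By (\ref{eq:minmax}), $N_A(J)\le N_B([t-r-\e,t+r+\e])$. The other inequality is symmetric.

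($\Leftarrow$) By Theorem \ref{thm:WvN} and the implication just proved, we may assume that $A=D_a$ and $B=D_b$. Let $M$ be the common essential spectrum. If $M=\emptyset$, then $A,B$ are both bounded below, both bounded above, or both unbounded in each direction. We arrange the eigenvalues monotonically and obtain $a\approx b$ from Lemma \ref{lem:mono} (2) or (3). Now let $M\neq\emptyset$.

\medskip\noindent
\textbf{Claim.} $a|_{(R,\infty)}\precsim b|_{(0,\infty)}$ for some, and hence for all larger, $R>0$.

\smallskip
This is trivial if $A$ is bounded above, and follows from Corollary \ref{cor:tail} if $A\in\mathcal{D}_+$. In the remaining case $M$ is unbounded above. Choose points $1<m_1<m_2<\cdots$ of $M$, tending to $\infty$, such that every compact interval in $[m_j,\infty)$ is $\frac1j$-balanced. Put $R=m_1$, and put $I_n=[a_n-\frac1j,a_n+\frac1j]$ when $a_n\in(m_j,m_{j+1}]$.

The lengths of these intervals need not form a null family, since $(m_j,m_{j+1}]$ may contain infinitely many terms. We therefore set aside the terms close to $M$. Index $a$ by $\N$, and call $n$ \emph{near} if $a_n\in(m_j,m_{j+1}]$ and $\dist(a_n,M)\le\frac1j$. Call the other indices with $a_n>R$ \emph{far}. For any bounded set $I$ and any $\e>0$, only finitely many $n$ satisfy $a_n\in I$ and $\dist(a_n,M)>\e$. This has two consequences. First, the numbers $\dist(a_n,M)$ with $n$ near form a null family. Secondly, each $(m_j,m_{j+1}]$ contains only finitely many far terms, so the lengths of the $I_n$ with $n$ far form a null family.

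Let $F$ be a nonempty finite set of far indices. Let $[s,t]$ be the convex hull of $\{a_n;\ n\in F\}$, and let $J\subset(0,\infty)$ be the convex hull of $\bigcup_{n\in F}I_n$. If $[s,t]$ contains some $m_j$, then $m_j$ is interior to $J$ and $N_B(J)=\infty$. Otherwise $[s,t]\subset(m_j,m_{j+1})$ for some $j$, so $J=[s-\frac1j,t+\frac1j]$ and $\#F\le N_A([s,t])\le N_B(J)$. By Lemma \ref{lem:Hall}, $(a_n)_{n\text{ far}}\precsim b|_{(0,\infty)}$.

For $n$ near, let $c_n$ be a point of $M$ closest to $a_n$. Then $c_n\ge m_1>0$, so $c_n$ lies in the essential spectrum of the diagonal operator of $b|_{(0,\infty)}$. By Lemma \ref{lem:CB} (2),
\[a|_{(R,\infty)}\precsim b|_{(0,\infty)}\oplus(c_n)_{n\text{ near}}\approx b|_{(0,\infty)}.\]
This proves the claim.

\medskip
In the same way $a|_{(-\infty,-R)}\precsim b|_{(-\infty,0)}$ for large $R$. The numbers $\dist(a_n,M)$ with $a_n\in[-R,R]$ form a null family, so $a|_{[-R,R]}\approx c'$ for some family $c'$ in $M$. Altogether $a\precsim b\oplus c'\approx b$. By symmetry and Lemma \ref{lem:CB} (1), $a\approx b$, and so $A\sim B$.
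\end{proof}

\section{$\EG$ is Borel Bireducible with $E_{c_0}$}
\subsection{Upper Bound}
\begin{theorem}\label{thm:upper}
$\EG\le_BE_{c_0}$. In particular, $\EG$ is a Borel equivalence relation.
\end{theorem}

Our tool for constructing reductions is a weighted form of \cite[Theorem 3.4]{Ding}.

\begin{lemma}\label{lem:weight}
Let $X$ be a standard Borel space and $I$ a countable set. For $i\in I$, let $w_i\colon X\to[0,1]$ be Borel, and let $d_i\colon X^2\to[0,1]$ be a Borel pseudometric such that $(X,d_i)$ is separable. Define $xEy$ to mean that both families
\begin{equation}\label{eq:two}
\bigl(w_i(x)-w_i(y)\bigr)_{i\in I},\qquad\bigl(w_i(x)d_i(x,y)\bigr)_{i\in I}
\end{equation}
are null. Then $E$ is an equivalence relation and $E\le_BE_{c_0}$.
\end{lemma}
\begin{proof}
Theorem \ref{thm:Aha}, applied to the metric quotient of $(X,d_i)$, gives $f_i\colon X\to c_0$ with $d_i(x,y)\le\|f_i(x)-f_i(y)\|\le\Lambda d_i(x,y)$. After a translation, $\|f_i(x)\|\le\Lambda$ for all $x$. Every $d_i$-open set is a countable union of balls and hence Borel, so $f_i$ is Borel. Put $h_i(x)=(w_i(x),w_i(x)f_i(x))\in\R\oplus c_0=c_0$. We have
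\[\Bigl|\,\|w_i(x)f_i(x)-w_i(y)f_i(y)\|-w_i(x)\|f_i(x)-f_i(y)\|\,\Bigr|\le\Lambda|w_i(x)-w_i(y)|.\]
Thus $xEy$ if and only if $(\|h_i(x)-h_i(y)\|)_{i\in I}$ is null. Since each $h_i(x)-h_i(y)$ lies in $c_0$, this holds if and only if the family of all their coordinates, indexed by $I\times\N$, is null.
\end{proof}

The main step concerns the shift relation.

\begin{proposition}\label{prop:shift}
$\Esh\le_BE_{c_0}$.
\end{proposition}
\begin{proof}
For $a\in\mathcal{Z}$ and integers $j\ge2$ define the Borel functions
\[g_j(a)=\min\Bigl\{1,\ \max_{j\le|t|\le j+1}\ \min_{n\in\Z}|t-a_n|\Bigr\},\qquad\delta(a)=\limsup_{j\to\infty}g_j(a).\]
If $a\,\Esh\,b$, then $g_j(a)-g_j(b)\to0$, so $\delta$ is invariant. If $\delta(a)=0$, then $a_{n+1}-a_n\to0$ as $|n|\to\infty$, and $a\,\Esh\,b$ holds exactly when $a-b$ is null. By Lemma \ref{lem:closure} (2), it remains to treat $X=\{a;\ \delta(a)>0\}$.

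For integers $2\le j<l$ and $a,b\in X$ put
\begin{align*}
w_{j,l}(a)&=\max\Bigl\{0,\ \delta(a)-\max_{j<i<l}g_i(a)\Bigr\},\\
\chi_{j,l}(x)&=\int_0^x1_{[j-1,\,l+2]}(|t|)\,dt\qquad(x\in\R),\\
d_{j,l}(a,b)&=\min\Bigl\{1,\ \inf_{k\in\Z}\ \sup_{n\in\Z}|\chi_{j,l}(a_{n+k})-\chi_{j,l}(b_n)|\Bigr\},
\end{align*}
where a maximum over the empty set is $0$. Since the shift is an isometry of $\ell^\infty(\Z)$, $d_{j,l}$ is a Borel pseudometric. It is separable, because $(\chi_{j,l}(a_n))_n$ lies in the separable space of sequences having limits at $\pm\infty$. By Lemma \ref{lem:weight}, it suffices to show that $a\,\Esh\,b$ if and only if the families (\ref{eq:two}), indexed by the pairs $(j,l)$, are null.

\medskip\noindent
\textbf{Step 1.} Suppose that $a\,\Esh\,b$. We have
\[\sup_{l>j}|w_{j,l}(a)-w_{j,l}(b)|\le\sup_{i>j}|g_i(a)-g_i(b)|\to0\qquad(j\to\infty).\]
Also $\sup_{l>j}d_{j,l}(a,b)\to0$ as $j\to\infty$, because $\chi_{j,l}$ is $1$-Lipschitz and vanishes on $[1-j,j-1]$. For each fixed $j$, the definition of $\delta$ shows that $w_{j,l}(a)$ and $w_{j,l}(b)$ tend to $0$ as $l\to\infty$. Hence both families are null.

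\medskip\noindent
\textbf{Step 2.} Suppose that both families are null, and put $\delta=\delta(a)\in(0,1]$. Let $j_1<j_2<\cdots$ enumerate the infinite set $\{j;\ g_j(a)>\delta/2\}$. Choose $t_p$ with $j_p\le|t_p|\le j_p+1$ and $|t_p-a_n|>\delta/2$ for all $n$. Since $w_{j_p,j_{p+1}}(a)\ge\delta/2$, we have $d_{j_p,j_{p+1}}(a,b)\to0$. Writing $\chi_p=\chi_{j_p,j_{p+1}}$, we can therefore choose integers $k_p$ with
\[\e_p:=\sup_{n\in\Z}|\chi_p(a_{n+k_p})-\chi_p(b_n)|\to0.\]
Put $V_p=\{t;\ j_p\le|t|\le j_{p+1}+1\}$. The function $\chi_p$ is nondecreasing, and it has slope $1$ on $[t-1,t+1]$ for each $t\in V_p$. Hence
\begin{equation}\label{eq:slope}
|\chi_p(x)-\chi_p(t)|\ge\min\{1,|x-t|\}\qquad(t\in V_p,\ x\in\R).
\end{equation}

Let $p$ be so large that $\e_p<\delta/2$, and let $t\in\{t_p,t_{p+1}\}\subset V_p$. By (\ref{eq:slope}), $|\chi_p(a_{n+k_p})-\chi_p(t)|>\e_p$ for all $n$. So $\chi_p(b_n)-\chi_p(t)$ is nonzero and has the same sign as $\chi_p(a_{n+k_p})-\chi_p(t)$. Therefore $b_n\le t$ if and only if $a_{n+k_p}\le t$, which means that
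\[k_p=\nu_a(t_p)-\nu_b(t_p)=\nu_a(t_{p+1})-\nu_b(t_{p+1}).\]
It follows that $k_p$ is eventually equal to a constant $k$. For large $p$ and $b_n\in V_p$, (\ref{eq:slope}) with $t=b_n$ gives $|a_{n+k}-b_n|\le\e_p$. The sets $V_p$ are bounded and cover $\{t;\ |t|\ge j_1\}$. Hence $a_{n+k}-b_n\to0$ as $|n|\to\infty$.
\end{proof}

\begin{proposition}\label{prop:end}
The equivalence relations $(C_+)$ and $(C_-)$ on $\SA$ are Borel reducible to $E_{c_0}$ when intersected with the relation $\ess(A)=\ess(B)$.
\end{proposition}
\begin{proof}
By symmetry we consider only $(C_+)$. Partition $\SA$ into the set of operators bounded above, the set $\mathcal{D}_+$, and the set $X$ of operators whose essential spectrum is unbounded above. These sets are invariant for the intersection, and Borel by (\ref{eq:borel}) and Theorem \ref{thm:AM}. Equality of essential spectra is smooth by Theorem \ref{thm:AM}. By Lemma \ref{lem:closure}, it is enough to reduce $(C_+)$ to $E_{c_0}$ on each piece.

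On the first piece $(C_+)$ always holds. On $\mathcal{D}_+$ the map $\lambda$ is Borel, since $\lambda_n(A)=\inf\{q\in\Q;\ N_A((\tau(A),q))\ge n\}$ for $n\ge1$. So Corollary \ref{cor:tail} and Proposition \ref{prop:shift} apply.

For $A\in X$, $k\in\N$ and $t\in\R$ put
\[\rho_k^A(t)=\inf\{r>0;\ N_A([t-r,t+r])\ge k\}.\]
The infimum is unchanged if we use open intervals and rational $r$, so it is Borel in $A$. The function $\rho_k^A$ is $1$-Lipschitz, and it increases to $\dist(\cdot,\ess(A))$ as $k\to\infty$. By Dini's theorem, $(\rho_k^A|_{[j,j+1]})_k$ belongs to the separable space of convergent sequences in $C[j,j+1]$. Hence
\[d_j(A,B)=\min\Bigl\{1,\ \sup_{k\in\N}\ \sup_{t\in[j,j+1]}|\rho_k^A(t)-\rho_k^B(t)|\Bigr\}\qquad(j\in\N)\]
are separable Borel pseudometrics on $X$. By Lemma \ref{lem:weight} with $w_j=1$, it suffices to show that $(C_+)$ is equivalent to $d_j(A,B)\to0$.

Assume $(C_+)$. Given $\e$, take $R$ as in $(C_+)$ and $m\in\ess(A)$ with $m\ge R+\e$. Let $t\ge m$, $k\in\N$ and $r=\rho_k^A(t)+\e$. Since $\rho_k^A(t)\le t-m$, the interval $[t-r,t+r]$ lies in $[R,\infty)$, and $N_A([t-r,t+r])\ge k$. Thus $\rho_k^B(t)\le\rho_k^A(t)+2\e$. By symmetry, $d_j(A,B)\to0$.

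Conversely, suppose that $|\rho_k^A(t)-\rho_k^B(t)|<\e$ for all $k$ and all $t\ge R$. If $t\ge R$, $r\ge0$ and $N_A([t-r,t+r])\ge k$, then $\rho_k^B(t)<r+\e$, so $N_B([t-r-\e,t+r+\e])\ge k$. By symmetry, all compact intervals in $[R,\infty)$ are $\e$-balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We use Lemma \ref{lem:closure}. On the invariant Borel set $\{A;\ \ess(A)\ne\emptyset\}$, Theorem \ref{thm:crit} shows that $\EG$ is the intersection of the two relations in Proposition \ref{prop:end}.

Split the remaining operators into three invariant Borel sets: those bounded below, those bounded above, and the rest. On each of the first two, the monotone list of eigenvalues is a reduction to $E_{c_0}$, by Theorem \ref{thm:crit} and Lemma \ref{lem:mono} (3). On the third, list the eigenvalues as $a\in\mathcal{Z}$ with $a_0\le0<a_1$. This is a reduction to $\Esh$ by Lemma \ref{lem:mono} (2), and Proposition \ref{prop:shift} applies. All these lists are Borel functions of the operator by (\ref{eq:borel}).
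\end{proof}

\subsection{Lower Bound and Dichotomy}
\begin{theorem}\label{thm:lower}
Let $M\subset\R$ be closed, and let $E^M$ be the restriction of $\EG$ to $\{A;\ \ess(A)=M\}$. If $M$ has no large holes at infinity, then $E^M$ has one class. Otherwise $E^M$ is Borel bireducible with $E_{c_0}$.
\end{theorem}
\begin{proof}
The first assertion is due to \cite{AM3}. It also follows from Theorem \ref{thm:crit}, since the right-hand sides in (\ref{eq:bal}) are infinite when $|s|$ is large.

In the other case there are $0<\delta\le1$ and $t_n\in\R$ with $|t_{n+1}|\ge|t_n|+3$ and $\dist(t_n,M)\ge2\delta$, where $\dist(t,\emptyset)=\infty$. Let $c$ list a countable dense subset of $M$, each point infinitely often. For $x\in[0,1]^{\N}$ put $a(x)=(t_n+\delta x_n)_{n\in\N}\oplus c$. The map $x\mapsto D_{a(x)}$ is continuous, and $\ess(D_{a(x)})=M$. The term $t_n+\delta x_n$ is at distance at least $\delta$ from every term of $a(y)$ other than $t_n+\delta y_n$. Hence $a(x)\approx a(y)$ if and only if $x-y\in c_0$. Theorem \ref{thm:perm} and Lemma \ref{lem:closure} (3) give $E_{c_0}\le_BE^M$, and Theorem \ref{thm:upper} gives the reverse reduction.
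\end{proof}

Taking $M=\emptyset$ we get $E_{c_0}\le_B\EG$, which completes the proof of Theorem \ref{thm:main}.

\section{Other Classes of Perturbations}
\subsection{$\Erel$ is Isomorphic to $\EG$}\label{sec:rel}
An operator $K\in\SA$ is \emph{relatively $A$-compact} if $\dom(A)\subset\dom(K)$ and $K(1+A^2)^{-1/2}$ is compact. Then $A+K$ is self-adjoint on $\dom(A)$ \cite[Chapter 8]{Sch}, and its graph norm is equivalent to that of $A$ by the closed graph theorem. Following \cite{AM1}, write $A\,\Erel\,B$ if $A+K\cong B$ for such a $K$. This relation is symmetric, as $-K$ is relatively $(A+K)$-compact.

Let $h=\arsinh$. Since $(h-i)^{-1}$ and $(\sinh-i)^{-1}$ are bounded continuous functions, $A\mapsto h(A)$ is a homeomorphism of $\SA$. Theorem \ref{thm:more} (1) therefore follows from the next result.

\begin{theorem}
$A\,\Erel\,B$ if and only if $h(A)\sim h(B)$.
\end{theorem}
\begin{proof}
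Both conditions depend only on the $\sim$-classes of $A$ and $B$. For the first, compact terms can be absorbed into $K$. For the second, note that $h$ is an increasing $1$-Lipschitz homeomorphism of $\R$. So it preserves the conditions of Theorem \ref{thm:crit}, and $A\sim A'$ implies $h(A)\sim h(A')$. We may thus assume that $A=D_a$ and $B=D_b$ on $\ell^2(\N)$. Put $w_n=(1+a_n^2)^{1/2}$.

Suppose that $A+K\cong B$ with $K$ relatively $A$-compact. Apply Lemma \ref{lem:pert} to $A+K$ with $C=K(1+A^2)^{-1/2}$. If $\e_n<1$, then $h'(x)=(1+x^2)^{-1/2}\le((1-\e_n)w_n)^{-1}$ on $I_n$, so $h(I_n)$ has length at most $2\e_n/(1-\e_n)$. Lemma \ref{lem:Hall}, applied to the intervals $h(I_n)$, gives $h(a)\precsim h(b)$. By symmetry and Lemma \ref{lem:CB}, $h(a)\approx h(b)$.

Conversely, let $h(A)\sim h(B)$. By Theorem \ref{thm:perm} we may reindex $b$ so that $y_n=h(b_n)-h(a_n)\to0$. Since $b_n=a_n\cosh y_n+w_n\sinh y_n$, we have $(b_n-a_n)/w_n\to0$. Hence $K=D_{b-a}$ is relatively $A$-compact, and $A+K=B$.
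\end{proof}

\subsection{$\Etr$ is Borel Bireducible with $E_{\ell^1}$}
Write $A\sim_1B$ if $A+K\cong B$ for a self-adjoint trace class operator $K$. On $\SA$ this is the relation $\Etr$. By Theorems \ref{thm:main} and \ref{thm:Hj}, the next result implies Theorem \ref{thm:more} (2).

\begin{theorem}\label{thm:trace}
$\Etr$ is Borel bireducible with $E_{\ell^1}$.
\end{theorem}

Let $A_{\rm ac}$ be the absolutely continuous part of $A$, and call $A$ \emph{singular} if it has no such part. We rely on three classical results.
\begin{itemize}
\item[(T1)] (Kato--Rosenblum; see \cite[Chapter 6]{Yaf}.) If $A\sim_1B$, then $A_{\rm ac}\cong B_{\rm ac}$.
\item[(T2)] (Krein; see \cite[Chapter 8]{Yaf}.) If $A,K$ are self-adjoint and $K$ is of trace class, there is a real $\zeta\in L^1(\R)$ such that $f(A+K)-f(A)$ is of trace class with trace $\int f'\zeta$ for every $f\in C_c^\infty(\R)$.
\item[(T3)] (Carey--Pincus \cite{CP}.) A bounded singular self-adjoint operator is the sum of a diagonalizable self-adjoint operator and an operator of arbitrarily small trace norm.
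\end{itemize}

\begin{lemma}\label{lem:absorb}
If $S$ is singular and $\sigma(S)\subset M=\ess(A)$, then $A\oplus S\sim_1A$.
\end{lemma}
\begin{proof}
We may assume that $S$ acts on a nonzero space. Write $S$ as a direct sum of bounded operators and apply (T3) with summable trace norms. This gives $S\sim_1D_x$ for some family $x$. If $0\le f\in C_c^\infty(\R\setminus M)$ and $|f'|\le1$, then $f(S)=0$, so $\sum_nf(x_n)\le\|\zeta\|_1$ with $\zeta$ as in (T2). The function $\dist(\cdot,M)$ is a pointwise limit of such $f$. By Fatou's lemma, $\sum_n\dist(x_n,M)<\infty$. Hence $S\sim_1D_c$ for a family $c$ in $M$.

Let $(c_n')_{n\in\N}$ repeat each term of $c$ infinitely often. Since $c_n'\in\ess(A)$, we can choose inductively orthonormal vectors $\eta_n\in\dom(A)$ with $\|(A-c_n')\eta_n\|\le2^{-n}$. Let $P$ be the projection onto their closed span, and put $T=\sum_n\nai{\eta_n}{\cdot\,}(A-c_n')\eta_n$. Then $T$ is of trace class, $T=TP$, and $PT$ is self-adjoint. So $K=T+T^*-PT$ is self-adjoint and $KP=T$. Thus $(A-K)\eta_n=c_n'\eta_n$, and $D_{c'}$ is a direct summand of $A-K$. Since $D_{c'}\oplus D_c\cong D_{c'}$, we get $A\oplus D_c\sim_1A$.
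\end{proof}

Fix a closed set $M\subset\R$, and call the connected components of $\R\setminus M$ \emph{gaps}. The \emph{cells} of $M$ are the bounded gaps and the nonempty sets $J\cap\{t;\ j-1<|t|<j+1\}$, where $J$ is an unbounded gap and $j=0,1,2,\dots$. Each point of $\R\setminus M$ lies in one or two cells. For $A,B$ with essential spectrum $M$ put
\[\Delta(A,B)=\sum_{W\text{ cell}}\frac1{|W|}\iint_{s,t\in W,\ s<t}\bigl|N_A((s,t))-N_B((s,t))\bigr|\,ds\,dt,\]
where $|\cdot|$ also denotes Lebesgue measure. A \emph{counting function} for $A$ is a map $\nu_A\colon\R\setminus M\to\Z$ with $\nu_A(t)-\nu_A(s)=N_A((s,t])$ whenever $s<t$ lie in the same gap. It is unique up to an integer constant on each gap.

\begin{proposition}\label{prop:trace}
Let $\ess(A)=\ess(B)=M$ and $A_{\rm ac}\cong B_{\rm ac}$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $A\sim_1B$.
\item[\rm(ii)] $\Delta(A,B)<\infty$.
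\item[\rm(iii)] There are counting functions with $\nu_A-\nu_B\in L^1(\R\setminus M)$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose any counting functions and put $\psi=\nu_A-\nu_B$. The integrand in $\Delta$ equals $|\psi(t)-\psi(s)|$ almost everywhere.

(i)$\Rightarrow$(ii). Let $J$ be a gap and $f\in C_c^\infty(J)$. Then $f(A)$ and $f(B)$ have finite rank, and (T2) gives $\int f'\zeta=\Tr f(B)-\Tr f(A)=\int f'\psi$. So $\psi-\zeta$ is almost everywhere constant on $J$. Therefore $\Delta(A,B)\le\sum_W\int_W|\zeta|\le2\|\zeta\|_1$.

(ii)$\Rightarrow$(iii). In each cell $W$ choose $s$ for which $\int_W|\psi(t)-\psi(s)|\,dt$ is at most its mean over $s\in W$, and put $k_W=\psi(s)\in\Z$. Then $\sum_W\int_W|\psi-k_W|\le2\Delta(A,B)<\infty$. On a bounded gap $W$, subtract $k_W$ from $\nu_A$. In an unbounded gap, consecutive cells $W,W'$ eventually overlap in measure at least $1$, and then
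\[|k_W-k_{W'}|\le\int_W|\psi-k_W|+\int_{W'}|\psi-k_{W'}|\to0.\]
So the integers $k_W$ are eventually constant along this gap, and we subtract that constant from $\nu_A$. The finitely many exceptional cells have finite measure, so (iii) follows.

(iii)$\Rightarrow$(i). We pad the lists of eigenvalues with endpoints of gaps, as in \cite{Kato}. For a gap $J=(\alpha,\beta)$ and $m\in\Z$ put
\[a_{J,m}=\inf\bigl(\{t\in J;\ \nu_A(t)\ge m\}\cup\{\beta\}\bigr)\in[\alpha,\beta],\]
and define $b_{J,m}$ similarly. The $a_{J,m}$ lying in $J$ list the eigenvalues of $A$ in $J$ with multiplicity. The integral $\int_J|\nu_A-\nu_B|$ is the sum over $m$ of the lengths of the intervals between $a_{J,m}$ and $b_{J,m}$. Hence if one of $a_{J,m},b_{J,m}$ is infinite, they are equal, and we discard this index. The remaining families satisfy $\sum|a_{J,m}-b_{J,m}|<\infty$, so $D_a\sim_1D_b$.

Write $A=A_{\rm ac}\oplus A_{\rm s}\oplus A_{\rm d}$, where $A_{\rm d}$ is the part of $A$ in the range of $E_A(\R\setminus M)$ and $A_{\rm s}$ is singular with spectrum in $M$. Decompose $B$ in the same way. Then $D_a\cong A_{\rm d}\oplus D_c$ and $D_b\cong B_{\rm d}\oplus D_{c'}$ for families $c,c'$ in $M$. By Lemma \ref{lem:absorb},
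\begin{align*}
A&\sim_1A\oplus B_{\rm s}\oplus D_c\cong A_{\rm ac}\oplus A_{\rm s}\oplus B_{\rm s}\oplus D_a\\
&\sim_1B_{\rm ac}\oplus A_{\rm s}\oplus B_{\rm s}\oplus D_b\cong B\oplus A_{\rm s}\oplus D_{c'}\sim_1B.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
\textbf{Step 1.} $E_{\ell^1}\le_B\Etr$. For $x\in[0,1]^{\N}$ let $A_x$ be the diagonal operator with entries $3n+x_n$. The only gap is $\R$. An integrable difference of counting functions of $A_x$ and $A_y$ must vanish on $(-\infty,0)$, and with this normalization its $L^1$-norm is $\sum_n|x_n-y_n|$. Now use Proposition \ref{prop:trace} and Lemma \ref{lem:closure} (3).

\medskip\noindent
\textbf{Step 2.} The relation $A_{\rm ac}\cong B_{\rm ac}$ is smooth. Fix an orthonormal basis $\{\xi_i\}$ of $H$. Let $\gamma_{ij}(A,t)$ be the limit of $\frac n2\nai{\xi_i}{E_A((t-\frac1n,t+\frac1n))\xi_j}$ as $n\to\infty$ where this limit exists, and $0$ elsewhere. The rank $m_A(t)$ of the matrix $(\gamma_{ij}(A,t))_{i,j}$ is Borel in $(A,t)$. Decompose $A_{\rm ac}$ as a direct integral over Lebesgue measure. By the Lebesgue differentiation theorem, for almost every $t$ this matrix is the Gram matrix of the components of the $\xi_i$ in the fibre at $t$, and these components span a dense subspace of the fibre. So $m_A$ is the multiplicity function of $A_{\rm ac}$. Hence the numbers $\int_p^q2^{-m_A(t)}dt$, for rational $p<q$, form a Borel complete invariant.

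\medskip\noindent
\textbf{Step 3.} We construct a Borel map $\theta\colon\SA\to\R^{\N^3}$ such that
\begin{equation}\label{eq:theta}
\|\theta(A)-\theta(B)\|_1\le\Delta(A,B)\le\|\theta(A)-\theta(B)\|_1+1
\end{equation}
whenever $\ess(A)=\ess(B)$. Label each gap of $M=\ess(A)$ by the first rational it contains, in a fixed enumeration of $\Q$. The endpoints of the gap with a given label are Borel functions of $M$. So we can list the cells as $W_1,W_2,\dots$, with empty sets in the unused places, in such a way that $t\in W_i$ is a Borel condition on $(M,t)$. Put $U_k^A=\{(s,t);\ s<t,\ N_A((s,t))\ge k\}$. Then
\[\Delta(A,B)=\sum_{i:\,W_i\ne\emptyset}\ \sum_{k=1}^\infty|W_i|^{-1}\bigl|(U_k^A\mathbin{\triangle}U_k^B)\cap W_i^2\bigr|.\]

Fix $i,k$ with $W_i\neq\emptyset$. Let $L$ be the least integer with $W_i\subset[-L,L]$, and let $n$ be the least positive integer with $8L^2/n\le2^{-i-k}|W_i|$. Divide $[-L,L]^2$, up to a null set, into $n^2$ equal open squares $Q_1,\dots,Q_{n^2}$, and put
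\[\theta_{i,k,p}(A)=|W_i|^{-1}\,|U_k^A\cap W_i^2\cap Q_p|\qquad(p\le n^2).\]
All other coordinates of $\theta(A)$ are $0$. The map $\theta$ is Borel by (\ref{eq:borel}) and Fubini's theorem.

We always have
\[|\theta_{i,k,p}(A)-\theta_{i,k,p}(B)|\le|W_i|^{-1}\bigl|(U_k^A\mathbin{\triangle}U_k^B)\cap W_i^2\cap Q_p\bigr|,\]
with equality unless $Q_p$ meets both $U_k^A$ and its complement. The set $U_k^A$ is closed under decreasing $s$ and increasing $t$. So each of the $2n-1$ diagonals of the grid in the direction $(-1,1)$ contains at most one such square. Their total area is at most $2n(2L/n)^2\le2^{-i-k}|W_i|$. Summing over $p,i,k$ gives (\ref{eq:theta}).

\medskip
By Theorem \ref{thm:WvN}, (T1), Proposition \ref{prop:trace} and (\ref{eq:theta}), $A\sim_1B$ holds exactly when $\ess(A)=\ess(B)$, $A_{\rm ac}\cong B_{\rm ac}$ and $\theta(A)-\theta(B)\in\ell^1$. The first two relations are smooth, so $\Etr\le_BE_{\ell^1}$ by Lemma \ref{lem:closure} (1).
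\end{proof}

\section{Concluding Remarks and Questions}
By Theorem \ref{thm:main}, every result on the position of $E_{c_0}$ under Borel reducibility now applies to $\EG$. For example, the recent preprint \cite{Wang} shows that every countable Borel equivalence relation is reducible to $E_{c_0}$, and that $E_{c_0}$ is not reducible to equivalence of measures. The same statements then hold for $\EG$.

Our treatment of the trace class rests on writing a sum of eigenvalue displacements as an integral of counting functions. This identity is special to the exponent $1$, and we have not settled the other Schatten classes.

\begin{question}
For $1<p<\infty$, is unitary equivalence modulo the Schatten $p$-class on $\SA$ Borel bireducible with $\R^{\N}/\ell^p$?
\end{question}

Lemma \ref{lem:mono} and Proposition \ref{prop:shift} depend on the order of the real line, which suggests a second problem.

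\begin{question}
Is unitary equivalence modulo compacts of unbounded normal operators Borel? Is it Borel reducible to $E_{c_0}$?
\end{question}

\end{document}
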